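\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\w}{\omega}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{Lindel\"of scattered spaces concentrated at the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banakh, Brian and R\'ios Herrej\'on that relates first-countable Lindel\"of scattered (``FLS'') spaces to $\K$-Lusin sets, and of its corollary that an uncountable FLS space of finite scattered height exists exactly when $\mathfrak b=\w_1$. Placing the rational numbers at a cofinal sequence of heights produces all the required spaces by one construction, and makes each of them concentrated at a countable set.

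We also shorten their construction of tall FLS spaces of cardinality $\mathfrak c$ from a $\K$-Lusin set, and answer one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{FLS spaces}, that is, first-countable Lindel\"of scattered spaces. All spaces are assumed to be Hausdorff. Gewand \cite{Gewand} showed that regularity forces an FLS space to be countable. Without regularity the situation is quite different, as Banakh, Brian and R\'ios Herrej\'on discovered in \cite[Theorem 5.12 and Corollary 5.13]{BBR}. (The terminology is recalled in Sections~\ref{s:prelim} and~\ref{s:mod}.)

\begin{theorem}[Banakh, Brian and R\'ios Herrej\'on]\label{t:main}
Let $\kappa$ be an uncountable cardinal. These statements are equivalent:
\begin{enumerate}
\item[\textup{(1)}] whenever $2\le\lambda<\kappa^+$ and $\cf(\lambda)\le\w$, some special FLS space has cardinality $\kappa$ and scattered height $\lambda$, is separable if $\lambda\ge3$, and is hereditarily separable if $|\lambda|=\kappa$;
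\item[\textup{(2)}] some FLS space has cardinality $\kappa$ and scattered height $2$;
\item[\textup{(3)}] some $\K$-Lusin set has cardinality $\kappa$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:b}
These statements are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $\mathfrak b=\w_1$;
\item[\textup{(2)}] some uncountable set of reals is concentrated at $\Q$;
\item[\textup{(3)}] some $\K$-Lusin set is uncountable;
\item[\textup{(4)}] every $\lambda$ with $2\le\lambda<\w_2$ and $\cf(\lambda)\le\w$ is the scattered height of an uncountable FLS space;
\item[\textup{(5)}] some uncountable FLS space has finite scattered height;
\item[\textup{(6)}] some FLS space $X$ satisfies $\cf(\lim\hbar[X])=\w_1$;
\item[\textup{(7)}] some uncountable semiregular FLS space has scattered height $2$.
\end{enumerate}
\end{corollary}

The wording of Theorem~\ref{t:main}(1) corrects two slips. Hereditary separability is asserted for every $\lambda$ in \cite[Theorem 5.12]{BBR}, and separability is asserted for $\lambda=2$ in \cite[Theorem 4.8]{BBR}. By Remark~\ref{r:sharp}, we obtain each of these properties in every case in which it can hold.

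Our aim is a simpler proof of both results. The only earlier proof we know is that of \cite{BBR}, from which ours differs in three ways.
\begin{itemize}
\item[$\bullet$] The construction in \cite{BBR} treats successor and limit heights separately. The limit case uses infinitely many shifted copies of a concentrated set, and each case has its own Lindel\"of criterion \cite[Lemmas 3.3 and 3.4]{BBR}. We put the $n$-th rational at height $\lambda_n$, where $(\lambda_n)_{n\in\w}$ is cofinal in $\lambda$. The resulting space is concentrated at $\Q$, so neither the case distinction nor the criteria are needed. (Theorem~\ref{t:construct})
\item[$\bullet$] Hereditary separability comes from counting rational intervals, in place of the recursion of length $\w_1$ in \cite[Proposition 3.2(5)]{BBR}. (Lemma~\ref{l:mod})
\item[$\bullet$] One choice of a closed set of least height replaces the arguments of \cite[Lemma 5.6, Propositions 5.8 and 5.11]{BBR} in the proof of Corollary~\ref{c:b}. It also answers \cite[Question 5.10]{BBR} affirmatively. (Proposition~\ref{p:least})
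\end{itemize}
For completeness we also treat the FLS spaces of cardinality $\mathfrak c$ from \cite[Theorems 4.1 and 4.6]{BBR}, which include the $\mathsf{ZFC}$ example of height $\w$. The first of these theorems is proved essentially as in \cite{BBR}. The second, whose original proof is long, is obtained by passing to a subspace (Theorem~\ref{t:continuum}). This part is not used for Theorem~\ref{t:main} or Corollary~\ref{c:b}.

Several ingredients are borrowed, and are proved again below. From \cite{BBR} we take scattered modifications, the use of cosets of $\Q$ and of Bernstein sets as levels, the coding in Lemma~\ref{l:code} together with its application to height $2$, and the way of achieving semiregularity. That coding resembles an argument of Banach and Kuratowski; see \cite{BH}. Refining a topology by the initial segments of a well-ordering is a classical source of hereditarily separable spaces \cite{HJ}. Lowering the height by deleting a neighborhood of the top level is also a familiar step; compare \cite[Proposition 5.17]{BBR} and \cite[Theorem 4.1]{DF}.

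Section~\ref{s:prelim} fixes notation and Section~\ref{s:mod} describes scattered modifications. The spaces are built in Section~\ref{s:construct}. Section~\ref{s:properties} goes in the opposite direction, from spaces to subsets of $\w^\w$, and Section~\ref{s:final} combines the two.

\section{Preliminaries}\label{s:prelim}

\subsection{Ordinals and scattered spaces}
An ordinal $\lambda$ has the form $\mu+n$, with $n\in\w$ and $\mu$ zero or a limit ordinal; we write $\lim\lambda=\mu$. Successor ordinals have cofinality $1$.

The $\alpha$-th Cantor--Bendixson derivative of a space $X$ is denoted by $X^{(\alpha)}$, and the discrete set $X^{(\alpha)}\setminus X^{(\alpha+1)}$ is the $\alpha$-th \emph{level} of $X$. If $X$ is scattered, its \emph{scattered height} $\hbar[X]$ is the least $\alpha$ with $X^{(\alpha)}=\emptyset$. Closed discrete subsets of Lindel\"of spaces are countable, so:
\begin{equation}\label{e:top}
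\text{if $X$ is Lindel\"of and a closed set $F$ misses $X^{(\beta+1)}$, then $F\cap X^{(\beta)}$ is countable.}
\end{equation}

A set $A\subseteq X$ is \emph{concentrated at} $D\subseteq X$ if $A\setminus U$ is countable for all open $U\supseteq D$. A space concentrated at a countable subset is clearly Lindel\"of. A space has \emph{countable pseudocharacter} if its points are $G_\delta$-sets, and is \emph{semiregular} if it has a base of regular open sets.

\subsection{Special subsets of $\w^\w$}
We write $\le$ for the pointwise order on $\w^\w$ and $\le^*$ for eventual domination. As usual, $\mathfrak b$ and $\mathfrak d$ are the least sizes of an unbounded and of a cofinal subset of $(\w^\w,\le^*)$. The sets ${\downarrow}g=\{f:f\le g\}$ are compact, and every compact subset of $\w^\w$ lies in one of them.

A set $L\subseteq\w^\w$ is \emph{$\K$-Lusin} if $L\cap K$ is countable for all compact $K$, and \emph{generalized $\K$-Lusin} if $|L\cap K|<|L|$ for all compact $K$. For sets of size $\w_1$ the two notions agree.

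The space $\w^\w$ is homeomorphic to $\R\setminus\Q$ \cite[7.7]{Ke}, so we may regard $\K$-Lusin sets as sets of irrationals. Since closed subsets of $\R$ are $\sigma$-compact, a set of irrationals is $\K$-Lusin exactly when it is concentrated at $\Q$.

The next lemma is standard. Its first part goes back to Rothberger; see \cite[\S10]{vD}.

\begin{lemma}\label{l:b}\mbox{}
\begin{enumerate}
\item[\textup{(1)}] An uncountable $\K$-Lusin set exists if and only if $\mathfrak b=\w_1$.
\item[\textup{(2)}] If a generalized $\K$-Lusin set has regular uncountable cardinality $\kappa$, then $\mathfrak b\le\kappa\le\mathfrak d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(2) Such a set cannot be covered by fewer than $\kappa$ compact sets. But $\{f:f\le^*g\}$ is $\sigma$-compact for every $g$. So countably many compact sets cover any set of size $<\mathfrak b$, and $\mathfrak d$ compact sets cover $\w^\w$.

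(1) For the forward direction, apply (2) to a subset of size $\w_1$. Conversely, let $\{f_\alpha:\alpha<\w_1\}$ be $\le^*$-unbounded, and choose $g_\alpha$ with $f_\beta\le^*g_\alpha$ for all $\beta\le\alpha$. Each ${\downarrow}g$ contains $g_\alpha$ for only countably many $\alpha$, as otherwise $g$ would bound every $f_\beta$. Hence $\{g_\alpha:\alpha<\w_1\}$ is uncountable and $\K$-Lusin.
\end{proof}

\section{Scattered modifications of sets of reals}\label{s:mod}

We recall a construction from \cite[\S3]{BBR}. Let $h$ map a metrizable space $X$ onto an ordinal $\lambda$, with each fiber $h^{-1}\{\alpha\}$ dense in $\{x:h(x)\ge\alpha\}$. For $x\in X$ and an open set $U\ni x$, put
$$B(x;U)=\{x\}\cup\{y\in X\cap U:h(y)<h(x)\}.$$
If $y\in B(x;U)$, then $B(y;U)\subseteq B(x;U)$. So these sets are open neighborhood bases for a topology on $X$, which is first-countable and refines the metric topology. The resulting space $X_h$ is the \emph{scattered modification} of $X$, and spaces homeomorphic to one of this form are called \emph{special}. When $X\subseteq\R$, we let $U$ range over open intervals.

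\begin{lemma}\label{l:mod}
Let $X\subseteq\R$, and let $h:X\to\lambda$ be a surjection such that $h^{-1}\{\alpha\}$ is dense in $\R$ whenever $\alpha+1<\lambda$. Then $X_h$ is a special first-countable scattered space of height $\lambda$. It is separable if $h^{-1}\{0\}$ is countable, and hereditarily separable if all fibers of $h$ are countable.
\end{lemma}

\begin{proof}
The density condition in the definition of $X_h$ holds, being trivial if $\alpha+1=\lambda$. In the subspace $\{x:h(x)\ge\alpha\}$ of $X_h$, a point $x$ with $h(x)=\alpha$ is isolated by $B(x;\R)$. A point with $h(x)>\alpha$ is not isolated, because every $B(x;U)$ meets $h^{-1}\{\alpha\}$. By induction, $X_h^{(\alpha)}=\{x:h(x)\ge\alpha\}$ for all $\alpha$. So $X_h$ is scattered of height $\lambda$.

The isolated points of a scattered space are dense. This gives the claim about separability. Applied to subspaces, it reduces the last claim to showing that every discrete $D\subseteq X_h$ is countable. For $x\in D$ choose an interval $I_x\ni x$ with rational endpoints such that $B(x;I_x)\cap D=\{x\}$. If $I_x=I_y$, then $h(x)=h(y)$, since otherwise the lower point would lie in the chosen neighborhood of the higher one. So $D$ meets only countably many fibers of $h$.
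\end{proof}

\section{Two constructions of special FLS spaces}\label{s:construct}

The first construction rests on a simple observation: a set concentrated at $\Q$ is also concentrated at every cofinite subset of $\Q$. So the rationals need not lie above all the other points. It is enough that almost all of them lie above any given irrational.

\begin{theorem}\label{t:construct}
Suppose that some $\K$-Lusin set has uncountable cardinality $\kappa$. Let $2\le\lambda<\kappa^+$ and $\cf(\lambda)\le\w$. Then some special FLS space of cardinality $\kappa$ and scattered height $\lambda$ is concentrated at a countable subset. It can be chosen separable if $\lambda\ge3$, and hereditarily separable if $|\lambda|=\kappa$.
\end{theorem}

\begin{proof}
Let $L\subseteq\R\setminus\Q$ be $\K$-Lusin with $|L|=\kappa$, and put $P=L+\Q$ and $X=P\cup\Q$. The set $P$ consists of $\kappa$ cosets of $\Q$. It is a countable union of rational translates of $L$, so it meets every $\sigma$-compact set of irrationals in a countable set.

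List $\Q$ as $\{q_n:n\in\w\}$ without repetition. Take a non-decreasing sequence $(\lambda_n)_{n\in\w}$ that is cofinal in $\lambda$, meaning that $\lambda=\bigcup_n(\lambda_n+1)$. Put $\mu=\sup_n\lambda_n$, so that $\mu=\{\alpha:\alpha+1<\lambda\}$ and $1\le|\mu|\le\kappa$. Define $h:X\to\lambda$ by setting
$$h(q_n)=\lambda_n$$
and letting $h$ map $P$ onto $\mu$, constantly on each coset. If $\lambda\ge3$, send just one coset in $P$ to $0$. If $|\lambda|=\kappa$, send distinct cosets in $P$ to distinct ordinals. By Lemma~\ref{l:mod}, it remains only to show that $X_h$ is concentrated at $\Q$.

Let $W\supseteq\Q$ be open in $X_h$, and choose open intervals $I_n\ni q_n$ with $B(q_n;I_n)\subseteq W$. For each $m\in\w$, the closed set
$$\textstyle F_m=\R\setminus\bigcup_{n\ge m}I_n$$
contains only finitely many rationals. Hence $F_m\setminus\Q$ is $\sigma$-compact and $F_m\cap P$ is countable. Now let $x\in X\setminus W$. Then $x\in P$, so $h(x)<\lambda_m$ for some $m$. For all $n\ge m$ we have $h(x)<h(q_n)$ and $x\notin B(q_n;I_n)$, and therefore $x\notin I_n$. Thus $X\setminus W$ lies in the countable set $\bigcup_m(F_m\cap P)$.
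\end{proof}

\begin{remark}\label{r:sharp}
The restrictions on $\lambda$ in the last sentence of the theorem are necessary. A separable FLS space of height $2$ has countably many isolated points and, by \eqref{e:top}, countably many other points. A hereditarily separable scattered space has countable levels, so if it has uncountable cardinality $\kappa$ and height $\lambda$, then $|\lambda|=\kappa$.
\end{remark}

The second construction gives \cite[Theorems 4.1 and 4.6]{BBR}. It is not needed in the later sections.

\begin{theorem}\label{t:continuum}
Let $\w\le\lambda<\mathfrak c^+$ and $\cf(\lambda)\le\w$, and put $\mu=\lim\lambda$. If $\cf(\mu)=\w$, or if some $\K$-Lusin set has cardinality at least $\cf(\mu)$, then some separable special FLS space has cardinality $\mathfrak c$ and scattered height $\lambda$.
\end{theorem}

\begin{proof}
We define $h:\R\to\lambda$ by Bernstein's method. Give the coset $\sqrt2+\Q$ the value $0$. If $\lambda=\mu$, give $\Q$ the value $0$ as well. Otherwise split $\Q$ into finitely many dense sets, one for each value in $[\mu,\lambda)$. There are $\mathfrak c$ pairs $(K,\alpha)$ with $K\subseteq\R$ uncountable and compact and $0<\alpha<\mu$, and each such $K$ has size $\mathfrak c$. By recursion over these pairs, give the value $\alpha$ to a point of $K$ that has no value yet. Give all remaining points the value $1$.

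\begin{claim}\label{cl}
If $S\subseteq\R$ is $\sigma$-compact, $\nu\le\mu$ and $\cf(\nu)=\w$, then $Y=\{y\in S:h(y)<\nu\}$ is a Lindel\"of subspace of $\R_h$.
\end{claim}

\begin{proof}
Consider a cover of $Y$ by sets $B(y;I_y)$, $y\in Y$, and let $0<\alpha<\nu$. Countably many intervals $I_y$ with $h(y)=\alpha$ cover $S\cap h^{-1}\{\alpha\}$; call their union $U$. The $\sigma$-compact set $S\setminus U$ misses $h^{-1}\{\alpha\}$, so it is countable. Hence the corresponding sets $B(y;I_y)$ cover all but countably many points of $\{y\in S:h(y)<\alpha\}$. Now let $\alpha$ run through a countable cofinal subset of $\nu$.
\end{proof}

If $\cf(\mu)=\w$, then $\R_h$ is the required space, by Lemma~\ref{l:mod} and Claim~\ref{cl} with $S=\R$ and $\nu=\mu$.

Suppose $\cf(\mu)>\w$. Then $\mu<\lambda$, so every rational lies above every irrational. Take a $\K$-Lusin set $L\subseteq\w^\w$ of size $\cf(\mu)$, and ordinals $\nu_f<\mu$ of cofinality $\w$, for $f\in L$, whose supremum is $\mu$. Identify $\R\setminus\Q$ with $\w^\w\times2^\w$, which is homeomorphic to $\w^\w$, and put
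$$\textstyle S_f=(\{f\}\times2^\w)+\Q,\qquad Y_f=\{y\in S_f:h(y)<\nu_f\},\qquad X=\Q\cup h^{-1}\{0\}\cup\bigcup_{f\in L}Y_f.$$
Inside every interval, $S_f$ contains a Cantor set, and hence $\mathfrak c$ disjoint Cantor sets. So for $0<\alpha<\mu$ the set $X\cap h^{-1}\{\alpha\}$ is dense in $\R$ and has size $\mathfrak c$. Thus Lemma~\ref{l:mod} applies to $h{\restriction}X$, and the resulting space is the subspace $X$ of $\R_h$.

Given an open cover of this space, choose for each $q\in\Q$ a member that contains some $B(q;I_q)$. These members cover $X\setminus T$, where $T=\R\setminus\bigcup_qI_q$. Now $T+\Q$ is a $\sigma$-compact set of irrationals, so its projection to $\w^\w$ contains only countably many $f\in L$. Hence $T$ meets only countably many sets $S_f$. So $X\cap T$ is covered by the countable set $h^{-1}\{0\}$ and countably many sets $Y_f$, each of which is Lindel\"of by Claim~\ref{cl}.
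\end{proof}

\section{From FLS spaces to $\K$-Lusin sets}\label{s:properties}

\begin{lemma}\label{l:code}
Let $D$ be a nonempty countable subset of a space $X$ of countable pseudocharacter. There is a map $\varphi:X\setminus D\to\w^\w$ such that, for every compact $K\subseteq\w^\w$, the set $\varphi^{-1}[K]$ misses some open set containing $D$.
\end{lemma}

\begin{proof}
Let $D=\{d_n:n\in\w\}$, and for each $n$ take open sets $U_{n,0}\supseteq U_{n,1}\supseteq\cdots$ with intersection $\{d_n\}$. Put $\varphi(x)(n)=\min\{k:x\notin U_{n,k}\}$. If $K\subseteq{\downarrow}g$, then $\varphi^{-1}[K]$ misses $\bigcup_nU_{n,g(n)}$.
\end{proof}

In \cite[Proposition 5.8]{BBR}, the case $\cf(\mu)=\kappa$ of the next result is proved under the extra hypothesis that $X^{(\mu)}$ is countable. Question 5.10 of that paper asks whether the hypothesis can be dropped.

\begin{proposition}\label{p:least}
Let $\kappa$ be a regular uncountable cardinal, let $X$ be a Lindel\"of scattered space of countable pseudocharacter, and put $\mu=\lim\hbar[X]$. Suppose that either $\mu=0$ and $|X|\ge\kappa$, or $\cf(\mu)=\kappa$. Then some generalized $\K$-Lusin set has cardinality $\kappa$.
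\end{proposition}

\begin{proof}
Choose $A\subseteq X$ of size $\kappa$ with $|A\setminus X^{(\alpha)}|<\kappa$ for all $\alpha<\mu$. If $\mu=0$, any set of size $\kappa$ will do. Otherwise take one point from each level in an increasing $\kappa$-sequence of levels cofinal in $\mu$.

Call a closed set $F$ \emph{large} if $|F\cap A|=\kappa$. Every large $F$ meets $X^{(\mu)}$. This is trivial if $\mu=0$. Otherwise the sets $F\cap X^{(\alpha)}$, $\alpha<\mu$, form a decreasing chain of nonempty closed sets, which has nonempty intersection because $X$ is Lindel\"of and $\cf(\mu)>\w$. As $\hbar[X]<\mu+\w$, there is therefore a greatest $\beta$ such that $F$ meets $X^{(\beta)}$.

Choose a large $F$ for which this $\beta$ is least. The set $D=F\cap X^{(\beta)}$ is countable by \eqref{e:top}. If $U\supseteq D$ is open, then $F\setminus U$ misses $X^{(\beta)}$ and so is not large. Hence the map of Lemma~\ref{l:code} sends fewer than $\kappa$ points of $(F\cap A)\setminus D$ into any compact set, and in particular to any one point. Since $\kappa$ is regular, the image of $(F\cap A)\setminus D$ has size $\kappa$ and is generalized $\K$-Lusin.
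\end{proof}

By Lemma~\ref{l:b}(2), the cardinal $\kappa$ in Proposition~\ref{p:least} lies in $[\mathfrak b,\mathfrak d]$. This recovers two further results of \cite{BBR}: an FLS space of finite height has at most $\mathfrak d$ points (take $\kappa=\mathfrak d^+$), and $\cf(\lim\hbar[X])\in\{0,\w\}\cup[\mathfrak b,\mathfrak d]$ for every FLS space $X$.

\section{Characterizing the existence of uncountable FLS spaces}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:construct} gives $(3)\Ra(1)$, and $(1)\Ra(2)$ is the case $\lambda=2$.

$(2)\Ra(3)$ Let $X$ be an FLS space of cardinality $\kappa$ and height $2$. By \eqref{e:top}, the set $D=X^{(1)}$ is countable, and so is $X\setminus U$ for every open $U\supseteq D$. Hence, under the map of Lemma~\ref{l:code}, every compact set has countable preimage. The range of this map is therefore a $\K$-Lusin set of cardinality $\kappa$.
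\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:b}]
The equivalence of (1), (2) and (3) was shown in Section~\ref{s:prelim}. Theorem~\ref{t:construct} gives $(3)\Ra(4)$. Taking $\lambda=2$ and $\lambda=\w_1+1$ in (4) gives (5) and (6). Each of (5) and (6) implies (3), by Proposition~\ref{p:least} with $\kappa=\w_1$. Clearly $(7)\Ra(5)$.

$(4)\Ra(7)$ As in \cite[Proposition 5.14]{BBR}, we attach a convergent sequence to each non-isolated point. Let $X$ be an uncountable FLS space of height $2$, let $D=X^{(1)}$, and let $Y$ be the disjoint union of $X$ and $D\times\w$. Make the points of $Y\setminus D$ isolated, and give $d\in D$ the basic neighborhoods
$$N=U\cup\{(d,j):j\ge k\},\qquad\text{where $k\in\w$, $U$ is open in $X$, and $U\cap D=\{d\}$.}$$
Then $Y$ is Hausdorff, first-countable and scattered of height $2$. It is Lindel\"of, being the union of its subspace $X$ and a countable set. A point $e\in\overline N\setminus N$ belongs to $D\setminus\{d\}$, so it is the limit of the points $(e,j)$, which lie outside $\overline N$. Hence $N$ is regular open. So are the singletons of isolated points, and thus $Y$ is semiregular.
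\end{proof}

\end{document}
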